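\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}\newcommand{\K}{\mathbb K}
\newcommand{\Q}{\mathbb Q}\newcommand{\X}{\mathbb X}
\newcommand{\ex}{\mathbb E}\newcommand{\pr}{\mathbb P}
\newcommand{\cS}{\mathcal S}\newcommand{\cI}{\mathcal I}\newcommand{\cU}{\mathcal U}
\newcommand{\cG}{\mathcal G}\newcommand{\cD}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\meas}{meas}

\begin{document}

\title[Small values of $|L'/L(s,\chi)-z|$]{Small values of $|L'/L(s,\chi)-z|$\\
below every power of $1/\log q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how closely the values $L'/L(s,\chi)$, for $\chi$ modulo a large prime $q$,
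approach a given complex number $z$. The known bounds save a fixed power of $\log q$.
We prove that, for every $A$, one has $\min_\chi|L'/L(s,\chi)-z|\le(\log q)^{-A}$ for
all $(s,z)$ in a fixed box with $1/2<\re s\le1$, apart from a set whose measure tends
to $0$. On each fixed line $1/2<\sigma\le1$ we prove that
$\min_{1\le t\le T}|\zeta(\sigma+it)-z|\ll(\log T)^{-A}$ for almost every $z$. Both
results come from local limit theorems, which we obtain from decoupling for the moment
curve. We also show that $L'(1,\chi)\ne0$ for every odd primitive character of order
$4$ or $6$.
\end{abstract}
\maketitle

\section{Introduction}

Let $q$ be an odd prime and let $\chi_0$ be the principal character modulo $q$. The
numbers $L'/L(1,\chi)$ with $\chi\neq\chi_0$, together with Euler's constant, add up to
Ihara's Euler--Kronecker constant of the $q$-th cyclotomic field \cite{Ih}. Ihara, Murty
and Shimura \cite{IMS} showed that they have a limiting distribution as $q\to\infty$.
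To measure how densely such values fill the plane, put
\[
m_q(s,z):=\min_{\chi\ne\chi_0\bmod q}\Bigl|\frac{L'}{L}(s,\chi)-z\Bigr|.
\]
Lamzouri and Languasco \cite{LL} proved that $m_q(1,0)\ll\log\log q/\sqrt{\log q}$,
checked that $m_q(1,0)>0$ for $q\le10^7$, and conjectured that
$q^{-1-\eps}\ll m_q(1,0)\ll q^{-1/2+\eps}$. Akbary and Hamieh \cite{AH} obtained similar
upper bounds for quadratic twists. The method goes back to Lamzouri, Lester and
Radziwi\l\l\ \cite{LLR}. It compares moments with those of a random Euler product. As
this is possible only up to order about $\log q$, it does not see distances below a
fixed power of $1/\log q$.

Our main result passes this barrier at almost all points. Fix $1/2<\sigma_0<1$, write
$s=\sigma+it$, and let $\cS:=\{s:\sigma_0\le\sigma\le1,\ |t|\le1\}$.

\begin{thm}\label{Main}
Let $A,B\ge1$. There is $c>0$ such that, for every large prime $q$,
\[
m_q(s,z)\le(\log q)^{-A}
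\]
for all $(s,z)$ with $s\in\cS$ and $|z|\le B$, outside a set of measure
$O((\log q)^{-c})$. Outside this set, the number of characters with
$|L'/L(s,\chi)-z|\le(\log q)^{-A}$ is $\asymp q(\log q)^{-2A}$.
\end{thm}

In the $t$-aspect we can treat each vertical line separately. Bohr and Courant
\cite{BC} proved that the curve $\zeta(\sigma+it)$ is dense in $\C$ when
$1/2<\sigma\le1$. For $\sigma<1$, the discrepancy bound of \cite{LLR} shows that by time
$T$ it passes within $O((\log T)^{-\sigma/2})$ of any given $z\neq0$.

\begin{thm}\label{Zeta}
Let $1/2<\sigma\le1$. For almost every $z\in\C$ and every $A$ we have
\[
\min_{1\le t\le T}|\zeta(\sigma+it)-z|\ll_{\sigma,z,A}(\log T)^{-A}.
\]
The same holds with $\zeta'/\zeta$ in place of $\zeta$.
\end{thm}

These theorems fall short of the conjecture of \cite{LL}. They do not save a power of
$q$, and the pair $(1,0)$ may lie in the exceptional set.

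At the point $s=1$ itself we obtain a result on the question of Gun, Murty and Rath
\cite{GMR}, who asked whether $L'(1,\chi)$ can vanish. For odd quadratic $\chi$, Murty
and Murty \cite{MM} used periods of elliptic curves to show that vanishing would make
$e^\gamma$ transcendental. For non-real $\chi$, one can remove Euler's constant by
taking imaginary parts.

\begin{thm}\label{NonZero}
Let $\chi$ be an odd primitive Dirichlet character of order $4$ or $6$. Then
$L'/L(1,\chi)$ is not real. In particular $L'(1,\chi)\ne0$.
\end{thm}

Such characters exist for all primes $q\equiv5\bmod8$ and $q\equiv7\bmod{12}$. General
independence theorems for periods were announced in December 2026 \cite{LB,OAI}. They
may extend Theorem \ref{NonZero} to other odd characters. We have not checked this, and
we do not use them.

Theorems \ref{Main} and \ref{Zeta} follow from a comparison with the usual random
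model. Let $\X(p)$ be independent and uniform on the unit circle, and extend $\X$
completely multiplicatively. Put $b(n)=-\Lambda(n)$ when dealing with a logarithmic
derivative, and $b(n)=\Lambda(n)/\log n$ when dealing with $\log\zeta$. Let $g_\sigma$
be the density of $\sum_{n\ge2}b(n)\X(n)n^{-\sigma}$. Below, $ds$ and $dz$ denote area.

\begin{thm}\label{Local}
Let $A,B\ge1$. There is $c>0$ with the following properties.

\noindent{\rm(a)} If $q$ is a large prime and $r=(\log q)^{-A}$, then
\[
\int_{\cS}\int_{|z|\le B}\Bigl|\frac{\#\{\chi\ne\chi_0:|L'/L(s,\chi)-z|\le r\}}
{\pi r^2(q-1)}-g_\sigma(z)\Bigr|\,dz\,ds\ll(\log q)^{-c}.
\]
{\rm(b)} Let $F$ be $\log\zeta$ or $\zeta'/\zeta$, and let $\sigma_0\le\sigma\le1$. If
$T$ is large and $r=(\log T)^{-A}$, then
\[
\int_{|z|\le B}\Bigl|\frac{\meas\{t\in[T,2T]:|F(\sigma+it)-z|\le r\}}{\pi r^2T}
-g_\sigma(z)\Bigr|\,dz\ll(\log T)^{-c}.
\]
\end{thm}

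The idea is to exchange coarse information on many derivatives for fine information on
one value. If Theorem \ref{Local} failed, a rapidly oscillating function would have a
large average along many of the graphs $s\mapsto L'/L(s,\chi)$. The next theorem
confines the Taylor polynomials of these graphs to a small set. Moments then suffice to
show that few characters have their Taylor polynomial in that set.

Let $\K$ be $\R$ or $\C$, let $d=\dim_\R\K$, and let $\cI=[0,1]^d\subset\K$. The
\emph{spectrum} of a function on $\K^n$ is the support of its Fourier transform, taken
with respect to the characters $\exp(i\re\sum a_j\xi_j)$.

\begin{thm}\label{Few}
Let $k\ge1$, $R\ge2$ and $\delta_k=1/(2(k+1)(k+2))$. Let $h$ be a Borel function on
$\cI\times\K$ with $|h|\le1$, such that each $h(x,\cdot)$ is continuous with spectrum in
$R/8\le|u|\le2R$. Then the set of $(a_0,\dots,a_k)\in\K^{k+1}$ with $\max|a_j|\le1$ and
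\[
\Bigl|\int_{\cI}h(x,a_0+a_1x+\dots+a_kx^k)\,dx\Bigr|\ge R^{-\delta_k}
\]
can be covered by $O_k(R^{d+1})$ balls of radius $1/R$.
\end{thm}

What matters is that the exponent $d+1$ does not depend on $k$. The ideas behind Theorem
\ref{Few} are not new. Such estimates originate in Wolff's work on circles \cite{Wo},
and for $\K=\R$ the theorem is a variant of the restricted projection theorem of Gan,
Guo and Wang \cite{GGW}. We derive it from the decoupling theorem of Bourgain, Demeter
and Guth \cite{BDG} by the iteration of Pramanik and Seeger \cite{PS}.

Section \ref{RandomSec} treats the random model and deduces Theorems \ref{Main} and
\ref{Zeta} from Theorem \ref{Local}. Section \ref{MomentSec} contains the arithmetic
input. Theorems \ref{Few}, \ref{Local} and \ref{NonZero} are proved in Sections
\ref{FewSec}, \ref{LocalSec} and \ref{NonZeroSec}. Implied constants may depend on
$\sigma_0$, $A$, $B$ and on the fixed integers $k,\ell$. We put $\kappa=\sigma_0-1/2$.

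\section{The random model, and the deduction of Theorems \ref{Main} and \ref{Zeta}}
\label{RandomSec}

For $G$ holomorphic near $0$, write $J_j(G)=G^{(j)}(0)/j!$. Fix $\ell\ge0$. For
$\sigma_0\le\sigma\le1$, $y\le\infty$ and $u\in\C^{\ell+1}$, define
\[
G_{\X,y}(v):=\sum_{2\le n\le y}\frac{b(n)\X(n)}{n^{\sigma+iv}},\qquad
\Phi_y(u):=\ex\exp\Bigl(i\re\sum_{j=0}^{\ell}u_jJ_j(G_{\X,y})\Bigr).
\]
With $U(x)=\sum_ju_j(-ix)^j/j!$, the real part in the exponent equals
\begin{equation}\label{W}
W(\X):=\re\sum_{2\le n\le y}b(n)U(\log n)\X(n)n^{-\sigma}=\sum_pW_p,
\end{equation}
where $W_p$ collects the powers of $p$. The $W_p$ are independent, have mean zero, and
satisfy
\begin{equation}\label{Wp}
|W_p|\ll|u|(\log p)^{\ell+1}p^{-\sigma}.
\end{equation}
The following extends \cite[Proposition 2.1]{LL} to derivatives.

\begin{pro}\label{Decay}
If $y\ge2|u|^2$, then $\Phi_y(u)\ll\exp(-|u|^{1/2})$.
\end{pro}

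\begin{proof}
We may suppose that $|u|$ is large. Define $P$ by $P^\sigma=|u|^{1+\kappa}$, so that
$|u|^{1+\kappa}\le P\le|u|^2$. For $P<p\le2P$ we have $W_p=o(1)$ by \eqref{Wp}, and so
\[
|\ex e^{iW_p}|\le\exp\bigl(-\tfrac13\ex W_p^2\bigr)
\le\exp\bigl(-\tfrac16|U(\log p)|^2p^{-2\sigma}\bigr).
\]
Split $(P,2P]$ into $2\ell+1$ equal intervals and keep the $\ell+1$ alternate ones.
Throughout at least one of them we have $|U(\log x)|\gg|u|(\log P)^{-\ell}$. Indeed,
otherwise Lagrange interpolation at one point from each would make all coefficients of
$U$ much smaller than $|u|$. By the Prime Number Theorem, the primes of this interval
give $|\Phi_y(u)|\le\exp(-|u|^{1-\kappa-o(1)})$. Since $\kappa<1/2$, the result follows.
\end{proof}

Taking $\ell=0$ and $y=\infty$, Fourier inversion shows that $g_\sigma(z)$ exists, is
continuous in $(\sigma,z)$, and has bounded gradient in $z$. It is also positive. For
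this we use a theorem of Borchsenius and Jessen \cite{BJ}, in the form of
\cite[Theorem 2.2]{LL}. Let $f$ be holomorphic in the unit disc with $f(0)=0\ne f'(0)$,
let $0<r_p<1$, and let $\lambda_p$ be real. If
$\sum(|\lambda_p|+\lambda_p^2)r_p^2<\infty$ and $\sum|\lambda_p|r_p=\infty$, then
$\sum\lambda_pf(r_p\X(p))$ has an everywhere positive density. We apply this with
$r_p=p^{-\sigma}$, and with $(\lambda_p,f(w))$ equal to $(\log p,-w/(1-w))$ or
$(1,-\log(1-w))$.

\begin{proof}[Deduction of Theorems \ref{Main} and \ref{Zeta} from Theorem \ref{Local}]
By compactness, $g_\sigma(z)\ge g_0>0$ for $\sigma_0\le\sigma\le1$ and $|z|\le B$. By
Markov's inequality, the integrand in Theorem \ref{Local}(a) is at most $g_0/2$ outside
a set of measure $O((\log q)^{-c})$. This gives Theorem \ref{Main}.

For Theorem \ref{Zeta}, choose $\sigma_0<\sigma$ and put $T_j=\exp(2^j)$. By part (b),
the points $|z|\le B$ at distance more than $(\log T_j)^{-A}$ from
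$\{F(\sigma+it):T_j\le t\le2T_j\}$ form a set of measure $O(2^{-cj})$. By the
Borel--Cantelli lemma, almost every $z$ lies in finitely many of these sets. If
$2T_j\le T<2T_{j+1}$, then $\log T\asymp\log T_j$. Letting $A$ and $B$ run through the
integers, we obtain the theorem for $\zeta'/\zeta$ and for $\log\zeta$. It follows for
$\zeta$, because the exponential is locally Lipschitz and maps $\C$ onto
$\C\setminus\{0\}$.
\end{proof}

\section{The joint distribution of the derivatives at a coarse scale}\label{MomentSec}

We treat two random functions at once.
\begin{itemize}
\item[(a)] The point $s\in\cS$ is fixed, $\chi$ is uniform among all characters modulo
$q$, and $F=L'/L(\cdot,\chi)$. Put $Y=\log q$ and $\xi(n)=\chi(n)n^{-it}$.
\item[(b)] The abscissa $\sigma\in[\sigma_0,1]$ is fixed, $t$ is uniform in $[T,2T]$,
and $F$ is $\log\zeta$ or $\zeta'/\zeta$. Put $Y=\log T$ and $\xi(n)=n^{-it}$.
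\end{itemize}
As usual, $\log\zeta$ is defined by horizontal continuation. We give $F$ the value $0$
where it is undefined. In both cases let $G(v)=F(s+iv)$, $J_j=J_j(G)$ and $r_0=\kappa/5$.

\begin{pro}\label{Coarse}
There is an event $\cG$ of probability $1-O(Y^{-2})$ on which $G$ is holomorphic for
$|v|\le r_0$, such that the following hold uniformly in $s$, or in $\sigma$.
\begin{itemize}
\item[(i)] $\ex\bigl(\mathbf 1_{\cG}\sup_{|v|\le r_0}|G(v)|^2\bigr)\ll1$.
\item[(ii)] Let $V$ consist of $m$ of the real coordinates of $(J_0,\dots,J_\ell)$. For
$\eta\ge Y^{-1/3}$ and $a\in\R^m$ we have $\pr(\cG,\ |V-a|\le\eta)\ll\eta^m$.
\item[(iii)] For $u\in\C$ with $|u|\le Y^{1/3}$ we have
$\ex\, e^{i\re(uG(0))}=\Phi_\infty(u,0,\dots,0)+O(Y^{-2})$.
\end{itemize}
\end{pro}

\begin{proof}
Let $y=\lfloor Y^{30/\kappa}\rfloor+1/2$. Let $\cG$ be the event that the $L$-function
has no zero $\rho$ with $\re\rho>1/2+\kappa/5$ and $|\im\rho-t|\le y+3$, and in case (a)
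that $\chi\ne\chi_0$. We use the density estimate
\[
\sum_{\chi\bmod q}N(\alpha,H,\chi)\ll(qH)^{3(1-\alpha)/(2-\alpha)}(\log qH)^{9}
\qquad(1/2\le\alpha\le4/5,\ q\ge1,\ H\ge2)
\]
of \cite[Theorem 12.1]{Mo}. It shows that $\cG$ fails with probability $O(e^{-c_1Y})$
for some $c_1>0$.

On $\cG$ we have $F(w)\ll Y$ for $\re w\ge1/2+2\kappa/5$ and $|\im w-t|\le y+1$. This
follows from the partial fraction expansion \cite[Chapters 15, 16]{Da}, integrated
horizontally in the case of $\log\zeta$. Apply Perron's formula at height $y$ and move
the contour $\kappa/5$ to the left of the pole. This gives
\begin{equation}\label{Short}
G(v)=D(v)+O(Y^{-4})\quad(|v|\le2r_0),\qquad
D(v):=\sum_{2\le n\le y}\frac{b(n)\xi(n)}{n^{\sigma+iv}}.
\end{equation}
By Cauchy's formula, $J_j=J_j(D)+O(Y^{-4})$ for $j\le\ell$. In both cases
\begin{equation}\label{Orth}
\ex\,\xi(n)\overline{\xi(n')}=\mathbf 1_{n=n'}+O(e^{-3Y/4})\qquad(n,n'\le e^{Y/4}).
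\end{equation}
Hence $\ex|D(v)|^2\ll1$ for $|v|\le2r_0$, and (i) follows by subharmonicity.

Let $u\in\C^{\ell+1}$ with $|u|\le Y^{1/3}$, and define $W(\xi)$ as in \eqref{W}. The
absolute values of its coefficients have sum at most $y$. With
$K=\lfloor Y/(8\log y)\rfloor$, \eqref{Orth} therefore gives
$\ex W(\xi)^j=\ex W(\X)^j+O(e^{-Y/2})$ for $j\le2K$. By \eqref{Wp} and Hoeffding's
inequality, $\ex W(\X)^{2K}\le(CK|u|^2)^K\le e^{-K}(2K)!$. Taylor's formula now yields
\begin{equation}\label{Char}
\ex\, e^{iW(\xi)}=\Phi_y(u)+O(e^{-K}).
\end{equation}
The tail $n>y$ of the random series has $L^2$-norm $O(Y^{-4})$, so (iii) follows from
\eqref{Short} and \eqref{Char}.

Finally, let $V'$ be the vector formed like $V$ from the $J_j(D)$. Esseen's
concentration inequality gives
\[
\pr(|V'-a|\le2\eta)\ll\eta^m\int_{u\in\R^m,\ |u|\le1/\eta}|\ex\, e^{iu\cdot V'}|\,du .
\]
The integral is bounded, by \eqref{Char} and Proposition \ref{Decay}. This proves (ii).
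\end{proof}

\section{Counting the exceptional polynomials: Proof of Theorem \ref{Few}}\label{FewSec}

Identify $\xi\in\K^k$ with the linear form on polynomials of degree at most $k$ given by
$\xi(1)=1$ and $\xi(x^j)=\xi_j$. For a dyadic cube $J\subset\cI$ with centre $c_J$ and
side $|J|$, and for $C\ge1$, put
\[
\cU_J(C):=\bigl\{\xi\in\K^k:|\xi((x-c_J)^j)|\le(C|J|)^j\text{ for }1\le j\le k\bigr\},
\qquad\cU_J:=\cU_J(1).
\]
Let $J\subset I$. The binomial theorem shows that $\cU_J\subset\cU_I$, and that
$\cU_J(C)\subset\cU_I$ if $|I|\ge4C|J|$. Write $p_k=k(k+1)$.

\begin{thm}\label{Dec}
Let $J$ run over the dyadic cubes of side $\delta$ in $\cI$, and let $f_J$ have spectrum
in $\cU_J(C)$. For every $\eps>0$,
\begin{align}
\Bigl\|\sum_Jf_J\Bigr\|_{p_k}&\ll_{C,\eps}\delta^{-\eps}
\Bigl(\sum_J\|f_J\|_{p_k}^2\Bigr)^{1/2},\label{Crit}\\
\Bigl\|\delta^d\sum_Jf_J\Bigr\|_{p}&\ll_{C,\eps,p}\delta^{dp_k/(2p)-\eps}
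\max_J\|f_J\|_p\qquad(p\ge p_k).\label{Super}
\end{align}
The same holds for functions on $\K^n$, if a surjective affine map $\K^n\to\K^k$ sends
the spectrum of each $f_J$ into $\cU_J(C)$.
\end{thm}

For $\K=\R$ this is the theorem of \cite{BDG}. We also need $\K=\C$, so we include a
proof. It is the argument of Guo, Li, Yung and Zorin-Kranich \cite{GLYZ}, which is
modelled on Wooley's efficient congruencing.

\begin{proof}
It suffices to prove \eqref{Crit} for $C=1$. General $C$ follows by grouping boundedly
many cubes. The last assertion follows by a change of variables and Fubini's theorem.
For \eqref{Super}, let $P_J$ be a smooth Fourier multiplier equal to $1$ on $\cU_J(C)$
and supported in $\cU_J(2C)$, with kernel bounded in $L^1$. The map
$(g_J)\mapsto\sum P_Jg_J$ has norm $O(\delta^{-\eps})$ from $\ell^2(L^{p_k})$ to
$L^{p_k}$, and $O(\delta^{-d/2})$ from $\ell^2(L^\infty)$ to $L^\infty$. Interpolation
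gives \eqref{Super}.

We argue by induction on $k$. The case $k=1$ is Plancherel's theorem. Let $k\ge2$ and
$p=p_k$. Write $f_I=\sum_{J\subset I}f_J$ and
$N_I=(\sum_{J\subset I}\|f_J\|_p^2)^{1/2}$. Let $\cD(\delta)$ be the least constant with
$\|f_\cI\|_p^p\le\cD(\delta)N_\cI^p$. An affine change of $x$ gives
\begin{equation}\label{Rescale}
\|f_I\|_p^p\le\cD(\delta/|I|)N_I^p.
\end{equation}
Let $\omega$ be the infimum of the $\omega'$ with $\cD(\delta)\ll\delta^{-\omega'}$.
Suppose that $\omega>0$, and fix a power of two $M$ with $10^pM^{-\omega/2}<1/2$.

\emph{Step 1: bilinear reduction.} For $0\le l<k$ and $0<a,b<1$, let $\omega_l(a,b)$ be
the infimum of the $\omega'$ such that
\[
\int|f_I|^{p_l}|f_{I'}|^{p-p_l}\ll\delta^{-\omega'}N_I^{p_l}N_{I'}^{p-p_l}.
\]
Here $I$ and $I'$ are any dyadic cubes with sides in $[\delta^a,2\delta^a)$ and
$[\delta^b,2\delta^b)$ that lie in non-adjacent cubes of side $1/M$. H\"older's
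inequality and \eqref{Rescale} give
\begin{equation}\label{Upper}
\omega_l(a,b)\le\omega,\qquad\omega_0(a,b)\le\omega(1-b).
\end{equation}
At a given point, let $I$ be the cube of side $1/M$ for which $|f_I|$ is largest. Either
$|f_\cI|\le10|f_I|$, or some non-adjacent $I'$ of the same side has
$|f_{I'}|\ge M^{-d}|f_I|$. In the second case
$|f_\cI|^p\ll_M|f_I|^{p_l}|f_{I'}|^{p-p_l}$. Subdividing $I$ and $I'$ by the triangle
inequality, we find that
\[
\cD(\delta)\le10^p\cD(M\delta)+O\bigl(\delta^{-\omega_l(a,b)-dp(a+b)-\eps}\bigr).
\]
By the choice of $M$, iterating this gives
\begin{equation}\label{Lower}
\omega\le\omega_l(a,b)+dp(a+b).
\end{equation}

\emph{Step 2: decoupling in lower degree.} Let $1\le l<k$, and suppose that
$a^*:=(k-l+1)b/l<1$. We claim that
\begin{equation}\label{Key}
\omega_l(a,b)\le\omega_l(a^*,b)\qquad(0<a<1).
\end{equation}
For $a\ge a^*$ this follows by setting some of the $f_J$ equal to zero. Let $a<a^*$.

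If $f$ is bounded with spectrum in the unit polydisc, then
$|f|^\alpha\ll|f|^\alpha*(1+|\cdot|)^{-N}$ for all $\alpha,N>0$. To see this, write $f$
as its convolution with a fixed Schwartz function. For $\alpha\ge1$, use Jensen's
inequality. For $\alpha<1$, the function
$f^*(x)=\sup_y|f(x-y)|(1+|y|)^{-N/\alpha}$ satisfies
$f^*\ll(f^*)^{1-\alpha}\,(|f|^\alpha*(1+|\cdot|)^{-N})$. Convolving the weight with a
non-negative Schwartz function gives a comparable weight with spectrum in the unit
polydisc.

Take $\alpha=(p-p_l)/p_l$. After an affine change of frequencies we obtain $\varphi>0$
with $\int\varphi=1$, such that $w:=|f_{I'}|^\alpha*\varphi$ satisfies
\begin{equation}\label{Weight}
|f_{I'}|^{p-p_l}\ll w^{p_l}\le|f_{I'}|^{p-p_l}*\varphi .
\end{equation}
The spectrum of $w$ lies in the translate $\cU^0$ of $\cU_{I'}$ centred at the origin.
We regard the elements of $\cU^0$ as linear forms that vanish on constants.

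Let $K\subset I$ be a dyadic cube, and let $\mathcal V$ be the span of $1$ and the
$(x-c_{I'})^j$ with $k-l<j\le k$. If $P\in\mathcal V$ vanishes to order $l+1$ at $c_K$,
then $P'$ has $k$ zeros, and so $P=0$. Thus each polynomial $Q$ of degree at most $l$ is
the Taylor polynomial of order $l$ at $c_K$ of a unique $\iota Q\in\mathcal V$. The map
$\iota$ is bounded, because $|c_K-c_{I'}|\ge1/M$. For bounded $Q$, $\xi\in\cU_K$ and
$\xi^0\in\cU^0$ we therefore have
\[
(\xi+\xi^0)(\iota Q)=\xi(Q)+O\bigl(|K|^{l+1}+|I'|^{k-l+1}\bigr).
\]
Partition $K$ into dyadic cubes $K'$ of equal side with
$|K'|^l\gg|K|^{l+1}+|I'|^{k-l+1}$. The surjective affine map $\xi\mapsto\xi\circ\iota$
sends the spectrum of $f_{K'}w$ into the box $\cU_{K'}(C)$ of degree $l$, with $C\ll1$.
The induction hypothesis gives
\[
\|f_Kw\|_{p_l}^2\ll\delta^{-\eps}\sum_{K'\subset K}\|f_{K'}w\|_{p_l}^2.
\]
A bounded number of such steps leads from $I$ to cubes $K'$ of side about
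$\delta^{a^*}$. Translating $f_{I'}$ changes neither the spectra nor $N_{I'}$. Hence
\eqref{Weight} gives, for these cubes,
\[
\|f_{K'}w\|_{p_l}^{p_l}\ll\delta^{-\omega_l(a^*,b)-\eps}N_{K'}^{p_l}N_{I'}^{p-p_l}.
\]
Since $\sum N_{K'}^2=N_I^2$, the first inequality of \eqref{Weight} proves \eqref{Key}.

\emph{Step 3: iteration.} Put $\omega_l(b)=\sup_a\omega_l(a,b)$ and $\theta=1/(k-l+1)$.
We have $p_l=\theta(p-p_{k-l})+(1-\theta)p_{l-1}$. So \eqref{Key} and H\"older's
inequality give
\[
\omega_l(b)=\omega_l(a^*,b)\le\theta\,\omega_{k-l}(a^*)+(1-\theta)\,\omega_{l-1}(b).
\]
Let $\beta_l=\liminf_{b\to0}(\omega-\omega_l(b))/b$. By \eqref{Upper} and \eqref{Lower},
these numbers are finite and $\beta_0\ge\omega$. Moreover,
\[
\beta_l\ge\frac1l\beta_{k-l}+\frac{k-l}{k-l+1}\beta_{l-1}\qquad(1\le l<k).
\]
On summing over $l$, the terms $\beta_1,\dots,\beta_{k-1}$ cancel and we are left with
$\beta_0\le0$. This contradicts $\omega>0$.
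\end{proof}

\begin{proof}[Proof of Theorem \ref{Few}]
Let $p=p_k$, and fix a multiple $n\ge4dkp$ of $k!$. We may assume that $R$ is large. Let
$D$ be a power of two with $R^{1/n}/2<D\le R^{1/n}$. Write $\gamma(x)=(1,x,\dots,x^k)$,
and let $\mathcal Ah(a)$ be the integral in the theorem.

A smooth partition of unity splits $h$ into $O(D^{dk})$ bounded pieces. For each piece
$h'$ there is $U$ with $|U|\asymp R$ such that the spectrum of $h'(x,\cdot)$ lies in
$|u-U|\le RD^{-k}$. Let $\Psi$ be a Schwartz function on $\K^{k+1}$ with spectrum in the
unit ball, such that $|\Psi(a)|\ge1$ when $\max|a_j|\le2$. Put
\[
f_I(a)=\frac{\Psi(a)}{\meas I}\int_Ih'(x,a\cdot\gamma(x))\,dx,\qquad
m_i=\max_{|I|=D^{-i}}\|f_I\|_p .
\]
The spectrum of $f_I$ consists of points $u\gamma(x)+O(1)$ with $x\in I$ and
$u/U=1+O(D^{-k})$.

Let $1\le i\le n$ and $j=j_i=\min(k,\lfloor n/i\rfloor)$. Let $I$ have side $D^{1-i}$,
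and let $x\mapsto x'$ be the homothety from $I$ onto $\cI$. Consider the surjective
linear map $\K^{k+1}\to\K^j$ that sends $\gamma(x)$ to $U^{-1}(x',\dots,x'^{\,j})$. Its
norm is $\ll R^{-1}D^{(i-1)j}\le D^{-j}$. Hence it sends $u\gamma(x)+O(1)$ to
$(x',\dots,x'^{\,j})+O(D^{-j})$. We may thus apply \eqref{Super} in degree $j$, with
$\delta=1/D$, to the subcubes of $I$ of side $D^{-i}$. This gives
\[
m_{i-1}^p\ll D^{-dj_i(j_i+1)/2+1/4}\,m_i^p .
\]
Now $m_n\ll1$, and
\[
\sum_{i=1}^n\frac{j_i(j_i+1)}2=\sum_{j=1}^kj\cdot\#\{i:j_i\ge j\}
=\sum_{j=1}^kj\cdot\frac nj=kn.
\]
So $m_0^p\ll R^{-dk+1/4}$. Summing over the pieces, and using $D^{dkp}\le R^{1/4}$, we
get
\[
\int_{\max|a_j|\le2}|\mathcal Ah(a)|^p\,da\ll R^{-dk+1/2}.
\]
By Bernstein's inequality, $\mathcal Ah$ has gradient $O(R)$. Each point of the set in
the theorem is therefore the centre of a ball of radius $\gg R^{-1-\delta_k}$ on which
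$|\mathcal Ah|\ge R^{-\delta_k}/2$. Hence a $1/R$-separated subset has
\[
\ll R^{d(k+1)(1+\delta_k)+p\delta_k-dk+1/2}\le R^{d+1}
\]
elements. A maximal such subset gives the required cover.
\end{proof}

\section{Passing to fine scales: Proof of Theorem \ref{Local}}\label{LocalSec}

We keep the notation of Section \ref{MomentSec}. The main step is to show that rapidly
oscillating test functions have small mean.

\begin{pro}\label{High}
There is $c>0$ such that the following hold for $Y^{1/3}\le R\le2Y^{A+1}$.

\noindent{\rm(a)} Let $h$ be a Borel function on $\cS\times\C$ with $|h|\le1$, such that
each $h(s,\cdot)$ is continuous with spectrum in $R/2\le|u|\le2R$. Then, in case
{\rm(a)}, $\int_\cS\ex\,h(s,F(s))\,ds\ll Y^{-c}$.

\noindent{\rm(b)} Let $h$ be continuous on $\C$, with $|h|\le1$ and spectrum in
$R/2\le|u|\le2R$. Then, in case {\rm(b)}, $\ex\,h(F(\sigma+it))\ll Y^{-c}$.
\end{pro}

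\begin{proof}
Put
\[
\tau=Y^{-1/250},\qquad\eta=Y^{-1/10},\qquad k=\lceil500(A+2)\rceil,\qquad
\lambda=Y^{\eps}.
\]
Here $\eps>0$ is so small in terms of $k$ that every factor $\lambda^{O(1)}$ below is at
most $Y^{1/1000}$. Let $\ell$ be the largest integer with $\tau^{-\ell-1}\le R^{1/2}$.
Then $1\le\ell\le k$ and $\eta^{\ell+2}<R^{-25/2}$. Consequently
\begin{equation}\label{Param}
\lambda^{O(1)}\tau^{k}\ll R^{-2},\qquad
\lambda^{O(1)}R^{-1}\tau^{-\ell-1}=o(\eta),\qquad\eta^\ell\le R^{-11}.
\end{equation}
Let $\cG_1$ be the part of $\cG$ on which $\sup_{|v|\le r_0}|G(v)|\le\lambda$ and
$|\re J_1|,|\im J_1|\ge1/\lambda$. By Proposition \ref{Coarse}, it has probability
$1-O(1/\lambda)$. Recall that $h$ has gradient $O(R)$ in its last variable.

\emph{Case} (a). Up to a set of area $O(\tau)$, tile $\cS$ by squares $s+i\tau\cI$ with
$s\in\cS$. It suffices to bound the expectation of
\begin{equation}\label{AvA}
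\int_\cI h(s+i\tau x,G(\tau x))\,dx
\end{equation}
for each square. On $\cG_1$, let $z^*$ be a Gaussian integer nearest to $J_0$. Then
\[
G(\tau x)=z^*+P(x)+O(R^{-2}),\qquad P(x)=J_0-z^*+\sum_{j=1}^kJ_j\tau^jx^j,
\]
and the coefficients of $P$ are at most $1$ in absolute value. For each of the
$O(\lambda^2)$ possible $z^*$, apply Theorem \ref{Few} with $\K=\C$ to
$h(s+i\tau x,z^*+y)$. We find that \eqref{AvA} is $O(R^{-\delta_k})$, unless the
coefficient vector of $P$ lies in one of $O(\lambda^2R^3)$ fixed balls of radius $1/R$.
By \eqref{Param}, each ball confines $(J_1,\dots,J_\ell)$ to a ball of radius $\eta$. By
Proposition \ref{Coarse}(ii), the total probability of this is
$\ll\lambda^2R^3\eta^{2\ell}\ll1/R$. So \eqref{AvA} has expectation
$O(R^{-\delta_k}+1/\lambda)$.

\emph{Case} (b). A smooth partition of unity splits $h$ into two bounded functions. In
the first, the frequency dual to $\im z$ has size at least $R/8$. In the second, the same
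is true of the frequency dual to $\re z$. The two are treated alike, so we assume that
$h$ is of the first kind. Shifting $t$ gives
\[
\ex\,h(G(0))=\ex\,\frac1\tau\int_0^\tau h(G(v))\,dv+O(1/T).
\]

On $\cG_1$ we write the curve $G$ as a graph. Let $G=X+iZ$, where $X$ and $Z$ have real
Taylor coefficients. Both are bounded by $\lambda$ for $|v|\le r_0$, and
$|X'(0)|\ge1/\lambda$. Thus $X'(v)/X'(0)=1+O(\lambda^2|v|)$ near $0$, and $X$ has a
holomorphic inverse on a disc of radius $\gg\lambda^{-3}$ about $X(0)$. Hence
\begin{equation}\label{Graph}
Z(v)-Z(0)=\sum_{j\ge1}\phi_j\,(X(v)-X(0))^j,\qquad\phi_j\in\R,\quad
|\phi_j|\le\lambda(C\lambda^3)^j.
\end{equation}
Put $w=X(\tau)-X(0)$, so that $\tau/\lambda\ll|w|\ll\lambda\tau$. The polynomial
$P(x)=\sum_{j=1}^k\phi_jw^jx^j$ has coefficients at most $1$ in absolute value. Let
$(z^*,w^*)$ be a point of $R^{-2}\mathbb Z^3$ nearest to $(G(0),w)$. There are
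$O(\lambda^2R^6)$ possibilities for it. The substitution $X(v)=X(0)+wx$ gives
\[
\frac1\tau\int_0^\tau h(G(v))\,dv
=\int_0^1h\bigl(z^*+w^*x+iP(x)\bigr)\,dx+O(\lambda^2\tau+1/R).
\]

For each $(z^*,w^*)$, apply Theorem \ref{Few} with $\K=\R$ to $h(z^*+w^*x+iy)$. The last
integral is $O(R^{-\delta_k})$, unless the coefficient vector of $P$ lies in one of
$O(R^2)$ balls of radius $1/R$. Together with $w^*$, such a ball determines
$\phi_1,\dots,\phi_\ell$ to within $\lambda^{O(1)}R^{-1}\tau^{-\ell-1}$. So in the
exceptional case, $(\phi_1,\dots,\phi_\ell)$ lies in one of $O(\lambda^2R^8)$ fixed
balls of radius $\eta$.

Fix one of these balls. Cover the range of $(\re J_1,\dots,\re J_\ell)$ by
$O((\lambda/\eta)^\ell)$ balls of radius $\eta$. By \eqref{Graph}, each $\im J_j$ is a
polynomial in the $\phi_i$ and $\re J_i$ with $1\le i\le j$. On each ball of the cover it
is therefore determined to within $\lambda^{O(1)}\eta$. Thus $(J_1,\dots,J_\ell)$ lies
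in a union of $\lambda^{O(1)}\eta^{-\ell}$ balls of radius $\eta$. By Proposition
\ref{Coarse}(ii), this has probability $\ll\lambda^{O(1)}\eta^\ell$. By \eqref{Param},
the exceptional case has probability $\ll\lambda^{O(1)}R^8\eta^\ell\ll1/R$. We conclude
that $\ex\,h(G(0))\ll R^{-\delta_k}+1/\lambda+\lambda^2\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Local}]
Let $\mu$ be the law of $G(0)$, and let $k_r=\mathbf 1_{|z|\le r}/(\pi r^2)$ with
$r=Y^{-A}$. We must bound $\mu*k_r-g_\sigma$ in $L^1(|z|\le B)$. In case (a) this is on
average over $s$, and the principal character contributes only $O(1/q)$.

Fix a real even Schwartz function $\psi$ on $\C$ whose Fourier transform equals $1$ for
$|u|\le1/2$ and vanishes for $|u|\ge1$. Put $\psi_R(z)=R^2\psi(Rz)$ and $R_0=Y^{1/3}$,
and choose $R_1=2^NR_0$ in $[Y^{A+1},2Y^{A+1})$. Then
$\|k_r-k_r*\psi_{R_1}\|_1\ll1/(rR_1)\ll1/Y$. By Fourier inversion and Propositions
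\ref{Decay} and \ref{Coarse}(iii), we have $\mu*\psi_{R_0}=g_\sigma+O(1/Y)$ uniformly.
Also $g_\sigma*k_r=g_\sigma+O(r)$. With $\Delta_R=\psi_{2R}-\psi_R$, it follows that
\[
\int_{|z|\le B}|\mu*k_r-g_\sigma|\,dz\ll\frac1Y+\sum_{0\le j<N}\|\mu*\Delta_{2^jR_0}\|_1.
\]
Now $\|\mu*\Delta_R\|_1=\int h\,d\mu$, where
$h=\operatorname{sgn}(\mu*\Delta_R)*\Delta_R$. This function is bounded, has spectrum in
$R/2\le|u|\le2R$, and in case (a) depends measurably on $s$. Proposition \ref{High}
applies to a constant multiple of $h$. Since $N\ll\log Y$, the theorem follows on
decreasing $c$.
\end{proof}

\section{Non-vanishing at $s=1$: Proof of Theorem \ref{NonZero}}\label{NonZeroSec}

We use two known results. Let $E$ be an imaginary abelian field with Galois group $H$,
and let $\Phi\subset H$ be a CM type. Let $\mathcal B$ be an abelian variety over
$\overline\Q$ of type $(E,\Phi)$. For $\rho\in\Phi$, let $\omega_\rho\ne0$ be a
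holomorphic differential over $\overline\Q$ on which $E$ acts through $\rho$. Let
$0\ne\mathfrak c\in H_1(\mathcal B,\mathbb Z)$. Anderson's extension of the
Chowla--Selberg formula \cite{An} (see also \cite[Chapter III]{Yo}) states that
\begin{equation}\label{Period}
\int_{\mathfrak c}\omega_\rho\in\overline\Q^\times\sqrt\pi\,
\exp\Bigl(\frac1{|H|}\sum_{\psi\text{ odd}}\frac{L'}{L}(0,\psi)
\sum_{\nu\in\Phi}\psi(\rho^{-1}\nu)\Bigr),
\end{equation}
where $\psi$ runs over the odd characters of $H$. The opposite normalisation of the
Artin map would only change a sign in the exponents below.

Secondly, if $\mathcal B$ is simple, then $\int_{\mathfrak c}\omega\ne0$ for every
holomorphic differential $\omega\ne0$ over $\overline\Q$. This is a case of W\"ustholz's
analytic subgroup theorem \cite{Wu}. In particular, the ratio of the periods
\eqref{Period} for two distinct elements of $\Phi$ is then transcendental.

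\begin{proof}[Proof of Theorem \ref{NonZero}]
Let $\chi$ have conductor $f$ and order $2m$, where $m\in\{2,3\}$. The functional
equation gives
\[
\frac{L'}{L}(1,\chi)+\frac{L'}{L}(0,\overline\chi)=\gamma+\log\frac{2\pi}f .
\]
Hence $L'/L(1,\chi)$ and $L'/L(0,\chi)$ have the same imaginary part, which we call $y$.

Let $E$ be the cyclic field attached to $\chi$, and let $g$ be the generator of $H$ with
$\chi(g)=e^{\pi i/m}$. No non-trivial element of $H$ stabilises the CM type
$\Phi=\{1,g,\dots,g^{m-1}\}$, so $\mathcal B$ is simple. We compare \eqref{Period} for
$\rho=1$ and $\rho=g^{m-1}$. For each $\psi$, the two inner sums are complex conjugates.
So the real character $\chi^3$, which occurs when $m=3$, cancels in the ratio. The other
odd characters are $\chi$ and $\overline\chi$. For $\psi=\chi$ and $\rho=1$, the inner
sum is $1+i$ if $m=2$, and $1+i\sqrt3$ if $m=3$. The ratio of the two periods is thus an
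algebraic multiple of $e^{-y}$ if $m=2$, and of $e^{-2y/\sqrt3}$ if $m=3$. Since it is
transcendental, we have $y\ne0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AH} A. Akbary and A. Hamieh, \emph{Value-distribution of logarithmic
derivatives of quadratic twists of automorphic $L$-functions}, arXiv:2208.08574.

\bibitem{An} G. W. Anderson, \emph{Logarithmic derivatives of Dirichlet $L$-functions
and the periods of abelian varieties}, Compositio Math. \textbf{45} (1982).

\bibitem{BC} H. Bohr and R. Courant, \emph{Neue Anwendungen der Theorie der
Diophantischen Approximationen auf die Riemannsche Zetafunktion}, J. Reine Angew. Math.
\textbf{144} (1914).

\bibitem{BJ} V. Borchsenius and B. Jessen, \emph{Mean motions and values of the Riemann
zeta function}, Acta Math. \textbf{80} (1948).

\bibitem{BDG} J. Bourgain, C. Demeter and L. Guth, \emph{Proof of the main conjecture in
Vinogradov's mean value theorem for degrees higher than three}, Ann. of Math.
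\textbf{184} (2016).

\bibitem{Da} H. Davenport, \emph{Multiplicative Number Theory}, 3rd ed., Springer, 2000.

\bibitem{GGW} S. Gan, S. Guo and H. Wang, \emph{A restricted projection problem for
fractal sets in $\R^n$}, Camb. J. Math. \textbf{12} (2024).

\bibitem{GMR} S. Gun, M. R. Murty and P. Rath, \emph{Transcendental nature of special
values of $L$-functions}, Canad. J. Math. \textbf{63} (2011).

\bibitem{GLYZ} S. Guo, Z. K. Li, P.-L. Yung and P. Zorin-Kranich, \emph{A short proof of
$\ell^2$ decoupling for the moment curve}, Amer. J. Math. \textbf{143} (2021).

\bibitem{Ih} Y. Ihara, \emph{On the Euler--Kronecker constants of global fields and
primes with small norms}, in Algebraic Geometry and Number Theory, Birkh\"auser, 2006.

\bibitem{IMS} Y. Ihara, V. K. Murty and M. Shimura, \emph{On the logarithmic derivatives
of Dirichlet $L$-functions at $s=1$}, Acta Arith. \textbf{137} (2009).

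\bibitem{LL} Y. Lamzouri and A. Languasco, \emph{Small values of $|L'/L(1,\chi)|$},
arXiv:2005.10714.

\bibitem{LLR} Y. Lamzouri, S. Lester and M. Radziwi\l\l, \emph{Discrepancy bounds for
the distribution of the Riemann zeta-function and applications}, J. Anal. Math.
\textbf{139} (2019).

\bibitem{LB} C. D. Long and A.-A. Le Blanc, \emph{A relative Schanuel theorem over
fields of periods}, preprint, Hexagon 2612.01535, 2026.

\bibitem{Mo} H. L. Montgomery, \emph{Topics in Multiplicative Number Theory}, Lecture
Notes in Math. 227, Springer, 1971.

\bibitem{MM} M. R. Murty and V. K. Murty, \emph{Transcendental values of class group
$L$-functions}, Math. Ann. \textbf{351} (2011).

\bibitem{OAI} OpenAI, \emph{Monodromy and algebraic relations among periods}, preprint,
December 2026.

\bibitem{PS} M. Pramanik and A. Seeger, \emph{$L^p$ regularity of averages over curves
and bounds for associated maximal operators}, Amer. J. Math. \textbf{129} (2007).

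\bibitem{Wo} T. Wolff, \emph{Local smoothing type estimates on $L^p$ for large $p$},
Geom. Funct. Anal. \textbf{10} (2000).

\bibitem{Wu} G. W\"ustholz, \emph{Algebraische Punkte auf analytischen Untergruppen
algebraischer Gruppen}, Ann. of Math. \textbf{129} (1989).

\bibitem{Yo} H. Yoshida, \emph{Absolute CM-Periods}, Math. Surveys Monogr. 106, Amer.
Math. Soc., 2003.

\end{thebibliography}
\end{document}
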